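\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\sL}{\mathsf L}
\newcommand{\cl}{c_{\mathrm L}}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\title{Density of states and Borel summability\\ for the SLE loop measure}
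\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the $\mathrm{SLE}_\kappa$ loop measures, $0<\kappa\le4$, are the Laplace transform in the central charge $c$ of a single density of states. The density at energy $E$ is a distribution supported on Weil--Petersson quasicircles of Loewner energy at most $E$, and the Loewner energy is recovered as the edge of its support. The loop measure therefore continues holomorphically, as a distribution, to $\Rea c<13$. For analytic observables its semiclassical expansion is Borel summable, with the correct sum at every $\kappa\le4$.
\end{abstract}

\section{Introduction}

Schramm--Loewner evolution \cite{Schramm} is obtained by running Loewner's equation with the driving function $\sqrt\kappa B_t$, where $B$ is a Brownian motion. For $0<\kappa\le4$ it has a version on Jordan curves in the Riemann sphere, the SLE loop measure. This infinite, M\"obius invariant measure was constructed for particular $\kappa$ in \cite{Werner,BD,KW} and in general by Zhan \cite{Zhan}. Up to a constant it is the unique conformal restriction measure on loops \cite{KS,BJ1} with central charge
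\[
 c=13-\frac{3\kappa}2-\frac{24}\kappa\in(-\infty,1].
\]
It is determined by the following probability measure; see \cite[Section 1.1]{BJ2}.

\begin{definition}[SLE loop shape measure]
Let $\cS$ be the class of univalent functions
\[
 f(z)=z+\sum_{n\ge1}a_nz^{n+1},\qquad z\in\D.
\]
A loop separating $0$ from $\infty$ bounds a domain $e^tf(\D)$, with unique $t\in\mathbb R$ and $f\in\cS$. On such loops the $\mathrm{SLE}_\kappa$ loop measure is a multiple of $dt\otimes\nu_c(df)$, where $\nu_c$ is a probability measure on $\cS$. We call $\nu_c$ the \emph{shape measure}.
\end{definition}

The guiding heuristic for these measures is the formal expression
\begin{equation}\label{eq:formal}
 \nu_c(df)=e^{cI(f)/24}\,\mathrm Df,
\end{equation}
where $I$ is the Loewner energy and $\mathrm Df$ does not depend on $c$. Since $-c/24\sim1/\kappa$, a large deviation principle (LDP) as $\kappa\downarrow0$ confirms such a formula to leading exponential order. An asymptotic expansion gives more information, but in general it still says nothing about a fixed value of $\kappa$. The following property closes this gap.

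\begin{definition}[Borel sum]\label{def:borel}
Suppose $Z(\tau)\sim\sum_{n\ge0}Z_n\tau^{-n}$ as $\tau\to+\infty$. We say that $Z(\tau)$ is the \emph{Borel sum} of this expansion at a given $\tau$ if the series $\sum_{n\ge0}Z_{n+1}E^n/n!$ converges near $0$, continues analytically to a function $\widehat Z$ on a neighborhood of $[0,\infty)$, and
\[
 Z(\tau)=Z_0+\int_0^\infty e^{-\tau E}\widehat Z(E)\,dE
\]
with absolute convergence.
\end{definition}

LDPs for chordal SLE and its variants were proved by Wang \cite{WangLDP}, Peltola--Wang \cite{PW} and Krusell \cite{Krusell}. Fan--Tu \cite{FT} treated two force points through quantum welding. They also proposed a strategy for the loop measure, whose large deviations were asked about in \cite[Remark 2.13]{WangSurvey}. At fixed $\kappa$, Carfagnini--Wang \cite{CW} identified $cI/24$ as the Onsager--Machlup functional of the loop measure. Integration by parts, quasi-invariance and entropy formulas consistent with \eqref{eq:formal} were obtained in \cite{BJ1,GQW,BJ2,FS,Fan,CHY}.

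These results either concern the exponential order as $\kappa\downarrow0$, or compare $\nu_c$ with a deformation of itself at the same $c$. We prove an identity that recovers all the measures $\nu_c$ from one object. It is the identity suggested by slicing \eqref{eq:formal} according to the energy:
\[
 \text{loop measure}=\text{circles}+\int_0^\infty e^{cE/24}\,(\text{density of states at energy }E)\,dE.
\]
SLE loops have infinite energy almost surely, so this cannot be a mixture of positive measures on finite-energy loops. We show that it holds exactly with distributions in place of measures.

\subsection{Loops, energy and observables}

We give $\cS$ the topology of locally uniform convergence, in which it is compact. For $0<r\le1$ put $f_r(z)=f(rz)/r$. The Grunsky operator $\Gamma_f$ on $\ell^2$ is defined by
\[
 \gamma_f(z,w)=\log\frac{f(z)-f(w)}{z-w}=\sum_{m,n\ge0}\gamma_{mn}z^mw^n,
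 \qquad \Gamma_f=\bigl(\sqrt{mn}\,\gamma_{mn}\bigr)_{m,n\ge1}.
\]
It is a symmetric matrix of norm at most one. Set
\begin{equation}\label{eq:I}
 I(f)=-12\log\det(1-\Gamma_f\overline\Gamma_f)
 =12\sum_{m\ge1}\frac1m\Tr(\Gamma_f\overline\Gamma_f)^m\in[0,\infty].
\end{equation}
This is finite exactly when $f(\D)$ is bounded by a Weil--Petersson quasicircle, and it then equals the Loewner energy of that curve. This combines \cite[Section 9.4]{Pom}, \cite[Chapter 2]{TT} and \cite{Wang}. The sets $\{I\le E\}$ are compact.

Write $1/f(z)=1/z+\sum_{n\ge0}b_nz^n$, so that $b_n=-\gamma_{n1}$. The sequence $(b_n)_{n\ge1}$ determines $f$ up to post-composition with a M\"obius map. The zeros of $I$ are the maps $z/(1-wz)$, $|w|\le1$, whose loops are circles. Let $\nu_\circ$ be the law of this map when $w$ is uniform in $\D$.

An \emph{observable} is a function on $\cS$ of the form
\begin{equation}\label{eq:obs}
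 F(f)=\varphi(a_1,\dots,a_N),\qquad\varphi\in C^\infty(\C^N).
\end{equation}
It is \emph{analytic} if $\varphi$ can be taken real analytic on $\C^N=\mathbb R^{2N}$. Observables form an algebra that is dense in $C(\cS)$ and contains bump functions supported in any open set. We write $\nu_c(F)=\int F\,d\nu_c$.

\subsection{The density of states}

Our main theorem gives \eqref{eq:formal} an exact meaning.

\begin{theorem}[Laplace formula]\label{thm:main}
There is a unique family $(\rho_E)_{E\ge0}$ of linear functionals on observables, with $E\mapsto\rho_E(F)$ continuous, such that
\begin{equation}\label{eq:main}
 \nu_c(F)=\nu_\circ(F)+\int_0^\infty e^{cE/24}\rho_E(F)\,dE
 \qquad\text{for every }c\le1,
\end{equation}
the integral converging absolutely. It has the following properties.
\begin{enumerate}
\item For every $N$ there is a cube $Q_N\subset\C^N$, and for every $\varepsilon>0$ there are $p$ and $C$, such that
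\[
 |\rho_E(F)|\le C\,\|\varphi\|_{C^p(Q_N)}\,e^{-(13-\varepsilon)E/24}
\]
for all $E\ge0$ and all $F$ as in \eqref{eq:obs}.
\item If $F$ vanishes on a neighborhood of $\{I\le E\}$, then $\rho_E(F)=0$.
\item For every open $O\subset\C^N\setminus\{0\}$, writing $b=(b_1,\dots,b_N)$,
\[
 \inf\{E:\rho_E(\varphi\circ b)\ne0\text{ for some }\varphi\in C_c^\infty(O)\}
 =\inf\{I(f):b(f)\in O\}.
\]
\end{enumerate}
\end{theorem}

Thus one family of distributions, living on rectifiable curves, produces the fractal loops of every dimension $1+\kappa/8\le3/2$. Werner's measure, for which $c=0$, is $\nu_\circ+\int_0^\infty\rho_E\,dE$. As a simple example, Theorem~\ref{thm:BJ} below gives $\nu_c(|b_1|^2)=2/(28-c)$, and hence $\rho_E(|b_1|^2)=e^{-7E/6}/12$.

The decay in part (1) makes \eqref{eq:main} converge well beyond $c=1$, where real values of $\kappa$ end.

\begin{theorem}[Complex central charge]\label{thm:complex}
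For every observable $F$, the function $c\mapsto\nu_c(F)$ extends holomorphically to $\Rea c<13$. For every $N$ and $\varepsilon>0$ there are $p$ and $C$ such that
\[
 |\nu_c(F)|\le C\,\|\varphi\|_{C^p(Q_N)}\qquad\text{whenever }\Rea c\le13-\varepsilon.
\]
The extension satisfies the Virasoro identities \eqref{eq:ibp}, with central charge $26-c$.
\end{theorem}

We also identify $\rho_E$ with the Borel transform of the semiclassical expansion.

\begin{theorem}[Borel summability]\label{thm:borel}
Put $\tau=-c/24$. For every observable, $E\mapsto\rho_E(F)$ is smooth on $[0,\infty)$, and
\begin{equation}\label{eq:expansion}
 \nu_c(F)\sim\nu_\circ(F)+\sum_{n\ge0}\partial_E^n\rho_E(F)\big|_{E=0}\,\tau^{-n-1}
 \qquad(\kappa\downarrow0).
\end{equation}
If $F$ is analytic, then $\nu_c(F)$ is the Borel sum of \eqref{eq:expansion} for every $0<\kappa\le4$.
\end{theorem}

Perturbation theory around circles therefore determines the loop measure at every $\kappa\le4$. The theorems concern smooth observables, not indicator functions, and we do not claim that the constant $13$ is optimal.

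\subsection{Proof strategy}

The measures $\nu_c$ are mutually singular, so they cannot be compared through densities. Their polynomial moments are rational in $c$, but rationality gives no control as the degree grows. The main work is a bound that is uniform in the degree and in complex $c$. There are five steps.

\begin{enumerate}
\item \textbf{Moments.}
Our only probabilistic input is the integration by parts formula of Baverez--Jego \cite{BJ2}. With the free field realization of the Virasoro algebra, it gives a generating function for all moments of $\nu_c$.

\item \textbf{A Loewner equation for the moments.}
We insert two opposite charges at points $u,v$ of the unit circle. They cancel when $u=v$. The deformed moments satisfy a second order equation in which the central charge enters only through the constant coefficients of the derivatives in the angle between $u$ and $v$.

\item \textbf{Estimates at complex central charge.}
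The other terms of this equation are transport terms. An $L^2$ energy inequality then bounds the moment of a polynomial by a fixed $C^p$ norm of that polynomial, uniformly on $\Rea c\le13-\varepsilon$. The same equation controls the moments near $c=\infty$.

\item \textbf{Large deviations.}
The reproducing kernel of the holomorphic polynomials in $L^2(\nu_c)$ depends on $c$ through a power of the Grunsky determinant. This gives large deviation bounds with rate $I$.

\item \textbf{Laplace inversion.}
We invert the Laplace transform for polynomials and sum a Chebyshev series. The Phragm\'en--Lindel\"of principle turns the large deviation upper bound into exact vanishing of $\rho_E$. This last device is familiar from the relation between heat kernel bounds and finite propagation speed \cite{CS}.
\end{enumerate}

\section{Coefficient moments and free fields}

\subsection{The Virasoro action}

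Let $\cP=\C[a_1,a_2,\dots]$, graded by $\deg a_n=n$. The dimension of the homogeneous part $\cP_d$ is the number of partitions of $d$. Let $\cO=\C[a,\bar a]$, with $\deg\bar a_n=n$, and let $\cO_N$ consist of the polynomials in $a_1,\dots,a_N$ and their conjugates.

For $n\ge1$ define derivations $L_n,\delta_n$ of $\cP$ by
\[
 L_nf=z^{n+1}f',\qquad
 \delta_nf=z^{1-n}f'-\sum_{j=1-n}^1e_jf^j,
\]
where the $e_j\in\cP$ are chosen so that $\delta_nf=O(z^2)$. Explicitly, $L_n=\sum_{j\ge0}(j+1)a_j\,\partial/\partial a_{j+n}$ with $a_0=1$. Looking at the last variable that occurs in a polynomial shows that
\begin{equation}\label{eq:cofree}
 L_nP=0\ \text{ for all }n\ge1\quad\Longrightarrow\quad P\text{ is constant}.
\end{equation}
For parameters $(\cl,h)\in\C^2$ put $L_0=h+\deg$ and
\begin{equation}\label{eq:kirillov}
 L_{-n}=\delta_n+h\,[z^n]\Bigl(\frac{zf'}f\Bigr)^2+\frac{\cl}{12}\,[z^n]\,z^2\{f,z\},
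\end{equation}
where $\{f,z\}$ is the Schwarzian derivative and $[z^n]$ extracts a coefficient. This is the Kirillov--Neretin representation \cite{KY,AN}:
\[
 [L_m,L_n]=(m-n)L_{m+n}+\frac{\cl}{12}(m^3-m)\mathbf 1_{m+n=0}.
\]

\begin{theorem}[Baverez--Jego]\label{thm:BJ}
Let $c\le1$ and $(\cl,h)=(26-c,1)$. For $P,R\in\cP$ and $n\ge1$,
\begin{equation}\label{eq:ibp}
 \nu_c\bigl((L_{-n}P)(a)\,R(\bar a)\bigr)=\nu_c\bigl(P(a)\,(L_nR)(\bar a)\bigr).
\end{equation}
\end{theorem}

This is the right composition formula of \cite[Theorem 1.2]{BJ2}, written in coefficients. For the vector field $z^{1-n}\partial_z$, the derivative there acts on $\cO$ as $\delta_n-\bar L_n$, and the anomaly is the multiplier in \eqref{eq:kirillov}. Here and below $\bar L_n$ is $L_n$ acting on the variables $\bar a$. An independent proof is given in \cite{CHY}. The identity says that $\nu_c$ is a unitarizing measure in the sense of \cite{AM}. For Werner's measure, recursions for the moments go back to Chavez--Pickrell \cite{CP}.

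We parametrize complex central charges by
\begin{equation}\label{eq:param}
 c=13-\frac{3k}2-\frac{24}k,\qquad k\in\C\setminus(-\infty,0],\qquad
 \beta=\frac2{\sqrt k},\qquad q=\beta+\frac1\beta,
\end{equation}
with $\Rea\beta>0$. Then $26-c=1+6q^2$. Every $c\in\C\setminus[25,\infty)$ occurs, for the two values $k$ and $16/k$.

By Kac's determinant formula \cite[Lecture 8]{KR}, the Verma module with parameters $(1+6q^2,h)$ is reducible exactly when $4h=q^2-(r\beta+s/\beta)^2$ for some integers $r,s\ge1$. For $h=1$ this reads $r\beta+s/\beta=\pm(\beta-1/\beta)$, which forces $\beta^2<0$. The Verma module with parameters $(26-c,1)$ is therefore irreducible for $c\notin[25,\infty)$. Its natural map to $\cP$ is injective, and it is bijective by counting dimensions.

Hence $\cP$ carries a unique bilinear form $(\cdot,\cdot)_c$ for which distinct degrees are orthogonal, $(1,1)_c=1$, and $(L_{-n}P,R)_c=(P,L_nR)_c$. This form is nondegenerate. Define a linear functional on $\cO$ by
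\[
 \Lambda_c\bigl(P(a)R(\bar a)\bigr)=(P,R)_c.
\]
The basis vectors $L_{-n_1}\cdots L_{-n_j}1$ and their Gram matrix depend polynomially on $c$. Thus, for $P\in\cO$, the function $\Lambda_c(P)$ is rational in $c$, with finite poles only in $[25,\infty)$. Theorem~\ref{thm:BJ} and rotation invariance give
\begin{equation}\label{eq:moments}
 \Lambda_c(P)=\nu_c(P),\qquad c\le1,\quad P\in\cO.
\end{equation}

\subsection{A generating function}

Let $\cF=\C[x_1,x_2,\dots]$, with $\deg x_n=n$. Give it the symmetric bilinear form $\langle\cdot,\cdot\rangle$ for which $\langle1,1\rangle=1$ and $x_n$ is adjoint to $\frac n2\partial_{x_n}$. If $(\xi_i)$ and $(\xi^i)$ are dual homogeneous bases, then
\begin{equation}\label{eq:fockkernel}
 \sum_i\xi_i(x)\xi^i(y)=\exp\Bigl(2\sum_{n\ge1}\frac{x_ny_n}n\Bigr).
\end{equation}
For arbitrary $q,\alpha\in\C$ and $n\ge1$, put
\[
 \sL^\alpha_{-n}=\sum_{m\ge1}mx_{m+n}\partial_{x_m}+\bigl(q(n+1)-2\alpha\bigr)x_n-\sum_{j=1}^{n-1}x_jx_{n-j}.
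\]
Let $\sL_n^\alpha$ be the adjoint of $\sL_{-n}^{q-\alpha}$, and let $\sL_0^\alpha=\alpha(q-\alpha)+\deg$. This is the oscillator representation \cite[Lecture 3]{KR}, with creation operators $i\sqrt2\,x_n$. We denote it by $\cF_\alpha$. Its parameters are
\begin{equation}\label{eq:ch}
 (\cl,h)=\bigl(1+6q^2,\ \alpha(q-\alpha)\bigr).
\end{equation}
Define the formal series
\[
 S^\alpha(a,x)=\sum_{n\ge1}x_n\,[z^n]\Bigl(q\log f'-2\alpha\log\frac fz\Bigr)-\sum_{m,n\ge1}\gamma_{mn}x_mx_n.
\]
The map $T_\alpha:\cF\to\cP$ given by $T_\alpha\xi=\langle e^{S^\alpha},\xi\rangle$ preserves degrees. The next lemma is classical (compare \cite{AN}); we prove it in our normalization.

\begin{lemma}[Intertwining]\label{lem:intertwine}
For $n\ge1$,
\begin{equation}\label{eq:intertwine}
 L_ne^{S^\alpha}=\sL^\alpha_{-n}e^{S^\alpha}.
\end{equation}
If $\cP$ has the parameters \eqref{eq:ch}, then $T_\alpha:\cF_{q-\alpha}\to\cP$ is a map of Virasoro modules.
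\end{lemma}
\begin{proof}
Let $x$ also denote the linear functional $z^n\mapsto x_n$, with $x_0=\alpha$. Since $\log f'(z)=\gamma_f(z,z)$ and $\log(f(z)/z)=\gamma_f(z,0)$, we have $S^\alpha=q\,x(\gamma_f(z,z))-(x\otimes x)(\gamma_f)$. Direct differentiation gives
\[
 L_n\gamma_f=(z^{n+1}\partial_z+w^{n+1}\partial_w)\gamma_f+\sum_{j=0}^nz^jw^{n-j}.
\]
Consequently
\[
 L_nS^\alpha=\sum_{m\ge1}mx_{m+n}\partial_{x_m}S^\alpha+q(n+1)x_n-\sum_{j=0}^nx_jx_{n-j},
\]
which is \eqref{eq:intertwine}.

It follows that $\Delta_n=L_{-n}T_\alpha-T_\alpha\sL_{-n}^{q-\alpha}$ vanishes for $n\le0$. For $m,n\ge1$ the commutation relations give
\[
 L_m\Delta_n\xi=\Delta_n\sL_m^{q-\alpha}\xi+(m+n)\Delta_{n-m}\xi.
\]
For homogeneous $\xi$, the right side vanishes by induction on $n+\deg\xi$. As $\Delta_n\xi$ is homogeneous of positive degree, \eqref{eq:cofree} shows that it is zero.
\end{proof}

\begin{proposition}[Generating function of the moments]\label{prop:gen}
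With the parameters \eqref{eq:param}, the coefficients of the monomials in $x,y$ in
\[
 \mathcal G(x,y)=\exp\bigl(S^\beta(a,x)+S^{1/\beta}(\bar a,y)\bigr)
\]
form a basis of $\cO$, and $\Lambda_c(\mathcal G)=\exp(2\sum_nx_ny_n/n)$.
\end{proposition}
\begin{proof}
The modules $\cF_\beta$, $\cF_{1/\beta}$ and $\cP$ all have parameters $(26-c,1)$. By irreducibility and counting dimensions, each is a Verma module generated by $1$. So $T_\beta$ and $T_{1/\beta}$ are bijective, which is the first assertion.

The pairings $(T_\beta\xi,T_{1/\beta}\xi')_c$ and $\langle\xi,\xi'\rangle$ both make distinct degrees orthogonal and make $\sL^{1/\beta}_{-n}$ adjoint to $\sL^\beta_n$. They agree at $(1,1)$, and hence everywhere. Now expand $e^{S^\alpha}=\sum_i(T_\alpha\xi_i)\xi^i$ and use \eqref{eq:fockkernel}.
\end{proof}

\section{Two boundary charges and the Loewner equation}

Keep the parameters \eqref{eq:param}, and let $u=e^{i(\theta+V)}$ and $v=e^{iV}$. By Proposition~\ref{prop:gen} there is a unique linear map $P\mapsto\psi_P(\theta,V)$ on $\cO$ such that
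\begin{equation}\label{eq:psi}
 \psi_{\mathcal G}=e^T,\qquad
 T=\sum_{n\ge1}\frac{2x_ny_n-\beta x_n(u^{-n}-v^{-n})-\beta y_n(u^n-v^n)}n.
\end{equation}
The function $\psi_P$ is a trigonometric polynomial whose frequencies are bounded by $\deg P$. Its coefficients are rational in $\beta$, with no poles in $\Rea\beta>0$. When $u=v$ the new terms cancel, so
\begin{equation}\label{eq:diag}
 \psi_P(0,V)=\Lambda_c(P).
\end{equation}
In particular $\cot(\theta/2)\,\partial_V\psi_P$ is again a trigonometric polynomial. Put
\begin{equation}\label{eq:H}
 H=-\frac k2\partial_\theta^2+i\Bigl(\frac k2-2\Bigr)\partial_\theta-\cot\frac\theta2\,\partial_V.
\end{equation}
The first two terms multiply $e^{im\theta}$ by
\[
 \sigma_k(m)=\frac k2\,m(m-1)+2m.
\]
Let $D$ be the operator on $\cO$ that multiplies a homogeneous polynomial by its degree.

\begin{proposition}[Loewner equation for the moments]\label{prop:loewner}
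For every $P\in\cO$,
\begin{equation}\label{eq:loewner}
 H\psi_P+\psi_{DP}+2\sum_{n\ge1}\bigl(u^{-n}\psi_{L_nP}+u^n\psi_{\bar L_nP}\bigr)=0.
\end{equation}
\end{proposition}
\begin{proof}
It is enough to treat the coefficients of $\mathcal G$. By \eqref{eq:intertwine}, the assertion is
\begin{equation}\label{eq:toshow}
 -He^T=\sum_{n\ge1}\Bigl(nx_n\partial_{x_n}+ny_n\partial_{y_n}
 +2u^{-n}\sL^\beta_{-n}(x)+2u^n\sL^{1/\beta}_{-n}(y)\Bigr)e^T.
\end{equation}
Set $X=\sum_nx_nu^{-n}$, $Y=\sum_ny_nu^n$ and
\[
 \Omega_n=\frac{u+v}{u-v}(u^n-v^n)=u^n+v^n+2\sum_{0<m<n}u^{n-m}v^m.
\]
We show that both sides of \eqref{eq:toshow}, divided by $e^T$, are equal to
\begin{equation}\label{eq:both}
\begin{split}
 -2(X-Y)^2&+\sum_nx_n\Bigl[\Bigl(\frac{2n+2}\beta-2\beta\Bigr)u^{-n}+\beta\overline\Omega_n\Bigr]\\
 &+\sum_ny_n\Bigl[\Bigl(\frac{2n-2}\beta+2\beta\Bigr)u^n+\beta\Omega_n\Bigr].
\end{split}
\end{equation}

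\emph{The left side.}
Since $\cot(\theta/2)=i(u+v)/(u-v)$,
\begin{gather*}
 \partial_\theta T=i\beta(X-Y),\qquad
 \partial_\theta^2T=\beta\sum_nn(x_nu^{-n}+y_nu^n),\\
 \cot\frac\theta2\,\partial_VT=\beta\sum_n(x_n\overline\Omega_n+y_n\Omega_n).
\end{gather*}
Substituting these and $k/2=2/\beta^2$ in \eqref{eq:H} gives \eqref{eq:both}.

\emph{The right side.}
We have $m\partial_{x_m}T=2y_m-\beta(u^{-m}-v^{-m})$ and $m\partial_{y_m}T=2x_m-\beta(u^m-v^m)$. The quadratic terms are
\[
 4\sum_nx_ny_n+4\sum_{n\ne m}x_ny_mu^{m-n}-2X^2-2Y^2=-2(X-Y)^2.
\]
The linear terms in $x_n$ and $y_n$ have the respective coefficients
\begin{gather*}
 -\beta(u^{-n}-v^{-n})-2\beta\sum_{0<m<n}u^{m-n}(u^{-m}-v^{-m})+2\bigl(q(n+1)-2\beta\bigr)u^{-n},\\
 -\beta(u^n-v^n)-2\beta\sum_{0<m<n}u^{n-m}(u^m-v^m)+2\bigl(q(n+1)-2/\beta\bigr)u^n.
\end{gather*}
Since $q=\beta+1/\beta$, these are the two brackets in \eqref{eq:both}.
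\end{proof}

\begin{remark}
The definition \eqref{eq:psi} comes from quantum welding. Suppose that $k>0$ and that both superscripts in $\mathcal G$ are replaced by $q/2$. The first order $\theta$-derivative then disappears from $H$, and \eqref{eq:loewner} becomes the Kolmogorov equation of a reverse radial Loewner flow with driving point $u$ and one force point $v$. The computation above is then the one behind Sheffield's quantum zipper \cite{Sheffield}, in its radial form \cite{MS}. For the loop measure the drift is imaginary and there is no such process. We use only the equation.
\end{remark}

\section{Estimates at complex central charge}

We fix $N$ in this section, and constants may depend on it. Of the two values of $k$ in \eqref{eq:param}, we choose one with $|k|\ge4$. Then $|c-13|\le3|k|$ and
\begin{equation}\label{eq:kc}
 13-\Rea c=\frac32\Bigl(1+\frac{16}{|k|^2}\Bigr)\Rea k.
\end{equation}

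\subsection{A bound that is uniform in the degree}

\begin{proposition}[Half-plane estimate]\label{prop:half}
There is a cube $Q_N\subset\C^N$ with the following property. For every $\varepsilon>0$ there are $p$ and $C$ such that
\[
 |\Lambda_c(P)|\le C\,\|P\|_{C^p(Q_N)}
 \qquad\text{for all }P\in\cO_N\text{ and }\Rea c\le13-\varepsilon.
\]
\end{proposition}
\begin{proof}
By \eqref{eq:kc}, $\Rea k\ge\varepsilon/3$. As $m(m-1)\ge0$ for every integer $m$, there are $\delta>0$ and an integer $\ell\ge0$, depending only on $\varepsilon$, such that
\begin{equation}\label{eq:coercive}
 \Rea\sigma_k(m)\ge\delta m^2-\ell,\qquad m\in\mathbb Z.
\end{equation}
If $\Rea k\ge3$, we may take $\delta=1$ and $\ell=0$, because $\frac32m(m-1)+2m-m^2=\frac12m(m+1)$.

\emph{1. A transport equation on jets.}
Identify $\C^N$ with the group of jets $g(z)=z+g_1z^2+\dots+g_Nz^{N+1}$ under composition modulo $z^{N+2}$. Elements of $\cO_N$ are functions on this group. The fields $L_n$, $n\le N$, generate composition on the right. Let $X_n$ be the holomorphic vector field with $X_ng=g^{n+1}$, which generates composition on the left. Its $j$th component depends only on $g_1,\dots,g_{j-1}$, so it is divergence free.

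For $t\ge0$ put $P_{t,g}(f)=P(f_{e^{-t}}\circ g)$, an element of $\cO_N$, and define
\[
 w_P(t,\theta,V,g)=\psi_{P_{t,g}}(\theta,V).
\]
The chain rule gives $DP_{t,g}=-\partial_tP_{t,g}$ and $L_nP_{t,g}=e^{-nt}X_nP_{t,g}$, where $L_n$ acts on $f$ and $X_n$ acts on $g$. Thus \eqref{eq:loewner} becomes
\begin{equation}\label{eq:transport}
 \partial_tw_P=Hw_P+Zw_P,\qquad
 Z=\sum_{n=1}^Ne^{-nt}Z_n,\qquad Z_n=2(u^{-n}X_n+u^n\bar X_n).
\end{equation}
For fixed $(t,\theta,V)$, the field $Z$ is real and divergence free in $g$.

Give the group the right invariant Riemannian metric in which the fields $X_n+\bar X_n$ and $i(X_n-\bar X_n)$ are orthonormal. In this metric $Z$ has length at most $2Ne^{-t}$. Let $|g|$ be the distance from $g$ to the identity. The metric is complete, so $\{|g|\le2N+2\}$ is compact. Let $Q_N$ be a cube centered at the origin that contains this set and the $N$-jets of all elements of $\cS$.

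\emph{2. Removing the slowly decaying terms.}
Expanding $P(f\circ g)$ by degree in $f$ gives a finite sum $w_P=\sum_je^{-jt}w_j(\theta,V,g)$. The coefficient of a monomial of degree $j$ in $f$ is obtained by applying to $P$ a fixed differential operator in $g$, of order at most $j$. Let
\[
 M_\ell(k)=\max\{\|\psi_R\|_\infty:R\in\cO_N\text{ a monomial},\ \deg R\le\ell\},
 \qquad A=M_\ell(k)\,\|P\|_{C^{\ell+1}(Q_N)}.
\]
For $j\le\ell$, the function $w_j$ and its first derivatives in $g$ and $\theta$ are bounded by $CA$ on $Q_N$. Comparing powers of $e^{-t}$ in \eqref{eq:transport}, we see that $\widetilde w=\sum_{j>\ell}e^{-jt}w_j$ satisfies
\[
 \partial_t\widetilde w=H\widetilde w+Z\widetilde w+\Upsilon,\qquad
 \Upsilon=\sum_{n=1}^N\ \sum_{j\le\ell<j+n}e^{-(j+n)t}Z_nw_j.
\]
On $Q_N$ we have $|\Upsilon|\le CAe^{-(\ell+1)t}$.

\emph{3. The energy inequality.}
Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The Lipschitz cutoff
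\[
 \zeta(t,g)=\chi\bigl(|g|+2Ne^{-t}-2N\bigr)
\]
equals $1$ for $|g|\le1$, is supported in $Q_N$, and satisfies $\partial_t\zeta\ge|Z\zeta|$ almost everywhere. Write $\|\cdot\|_t$ for the norm of $L^2(\zeta(t,g)\,d\theta\,dV\,dg)$, where $dg$ is Lebesgue measure. Integration by parts in $g$ gives
\[
 \frac d{dt}\|\widetilde w\|_t^2
 =\int|\widetilde w|^2(\partial_t\zeta-Z\zeta)
 +2\Rea\int\overline{\widetilde w}\,(H\widetilde w+\Upsilon)\,\zeta.
\]
The first integral is nonnegative. The cotangent term of $H$ contributes nothing, since $\int\partial_V|\widetilde w|^2\,dV=0$ for each $\theta$. By \eqref{eq:coercive} and Parseval's identity,
\[
 \frac d{dt}\|\widetilde w\|_t^2\ge2\delta\|\partial_\theta\widetilde w\|_t^2
 -(2\ell+1)\|\widetilde w\|_t^2-CA^2e^{-(2\ell+2)t}.
\]
Multiply by $e^{(2\ell+1)t}$ and integrate up to $t=\infty$. There is no term at infinity, because $\widetilde w$ is a finite sum and is $O(e^{-(\ell+1)t})$. Adding back the terms $j\le\ell$, we obtain
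\begin{equation}\label{eq:energy}
 \sup_{0\le t\le1}\int_{|g|\le1}|w_P|^2\,d\theta\,dV\,dg
 +\int_0^1\!\!\int_{|g|\le1}|\partial_\theta w_P|^2\,d\theta\,dV\,dg\,dt\le CA^2.
\end{equation}
The constant depends only on $N$, $\delta$ and $\ell$.

\emph{4. The low moments are bounded.}
We claim that $M_\ell(k)$ is bounded on $\Rea k\ge\varepsilon/3$. Fix a monomial $R$. For real $k\ge3$, apply \eqref{eq:energy} to $R$ with $\ell=0$. Since $M_0=1$, the bound does not depend on $k$. At $t=0$, the function $w_R$ is a polynomial in $g$ of fixed degree, and its value at the identity is $\psi_R$. Equivalence of norms on such polynomials shows that $\psi_R$ is bounded in $L^2(d\theta\,dV)$, uniformly for $k\ge3$.

The Fourier coefficients of $\psi_R$ are thus rational functions of $\beta$ that stay bounded as $\beta\downarrow0$. They have no pole at $\beta=0$, and none in $\Rea\beta>0$. The set $\{2/\sqrt k:\Rea k\ge\varepsilon/3\}\cup\{0\}$ is compact, and the claim follows. Hence $A\le C\|P\|_{C^{\ell+1}(Q_N)}$.

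\emph{5. Evaluation at a point.}
Left and right composition commute. So the fields $L_n,\bar L_n$, now acting on $g$, satisfy $L_nw_P=w_{L_nP}$ and $\bar L_nw_P=w_{\bar L_nP}$. These fields form a frame on $\C^N$. Apply \eqref{eq:energy} to all derivatives of $P$ of order at most $N+1$ in this frame. Sobolev embedding in $g\in\mathbb R^{2N}$, and then in $\theta$, gives
\[
 \int_0^1\!\!\int|w_P(t,0,V,\id)|^2\,dV\,dt\le C\|P\|_{C^{\ell+N+2}(Q_N)}^2.
\]
By \eqref{eq:diag}, $w_P(t,0,V,\id)$ equals $y_P(t):=\Lambda_c(P_{t,\id})$, which does not depend on $V$. Moreover $y_P'=-y_{DP}$. Therefore
\[
 |\Lambda_c(P)|^2=|y_P(0)|^2\le2\int_0^1\bigl(|y_P|^2+|y_{DP}|^2\bigr)\,dt
 \le C\|P\|_{C^{\ell+N+3}(Q_N)}^2.\qedhere
\]
\end{proof}

\subsection{A bound near infinite central charge}

The next estimate loses an exponential factor in the degree, but it holds in all complex directions. Write $\|P\|_1$ for the sum of the absolute values of the coefficients of $P$.

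\begin{proposition}[Estimate near infinity]\label{prop:infinity}
Let $P\in\cO_N$ have degree at most $d$, where $d\ge1$. On $|c-13|\ge144d$, the rational function $\Lambda_c(P)$ has no poles and satisfies $|\Lambda_c(P)|\le(10N)^d\|P\|_1$.
\end{proposition}
\begin{proof}
It suffices to prove the bound for $c\notin[25,\infty)$. Then $|k|\ge48d$. Write $\|\cdot\|$ for the $\ell^1$ norm of the Fourier coefficients. We show by induction that $\|\psi_P\|\le(10N)^j$ for every monomial $P$ of degree $j\le d$. The proposition then follows from \eqref{eq:diag}.

The case $j=0$ is clear. Let $j\ge1$, and let $s$ be the degree of $P$ in $\bar a$ minus its degree in $a$, so that $|s|\le j$. By \eqref{eq:psi},
\[
 \psi_P=e^{isV}\sum_mp_me^{im\theta},
\]
and $s\sum_mp_m=0$ by \eqref{eq:diag}. If $\sum_mp_m=0$, multiplication by $i\cot(\theta/2)$ sends $(p_m)$ to $(\sum_l\operatorname{sgn}(m-l)p_l)$, as one checks on $e^{im\theta}(e^{i\theta}-1)$. Hence \eqref{eq:loewner} reads
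\begin{equation}\label{eq:fourier}
 \bigl(j+\sigma_k(m)\bigr)p_m-s\sum_l\operatorname{sgn}(m-l)\,p_l=r_m,
\end{equation}
where $r_m$ comes from the last sum in \eqref{eq:loewner}. Since $\|L_nP\|_1+\|\bar L_nP\|_1\le j$, the induction hypothesis gives $|r_m|\le jB$, with $B=2N(10N)^{j-1}$.

For $m\notin\{0,1\}$ we have $|j+\sigma_k(m)|\ge|k|m(m-1)/4$, and the reciprocals of $m(m-1)$ sum to $2$. Thus
\[
 \Sigma:=\sum_{m\notin\{0,1\}}|p_m|\le\frac{8j}{|k|}\bigl(B+\|\psi_P\|\bigr)\le\frac{B+\|\psi_P\|}6.
\]
For $m=0,1$, the equations \eqref{eq:fourier} form a system for $(p_0,p_1)$ with matrix
\[
 \begin{pmatrix}j&s\\-s&j+2\end{pmatrix}
\]
and with right sides bounded by $j(B+\Sigma)$. The Hermitian part of this matrix is at least $j$, so $|p_0|+|p_1|\le2(B+\Sigma)$. Altogether
\[
 \|\psi_P\|\le2B+3\Sigma\le\tfrac52B+\tfrac12\|\psi_P\|,
\]
and $\|\psi_P\|\le5B=(10N)^j$.
\end{proof}

\section{The reproducing kernel and large deviations}

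In this section $c\le1$ is real and $\tau=-c/24$. Let $\cS_\circ=\{f_r:f\in\cS,\ r<1\}$, and let $\Pi_r$ be the diagonal operator with entries $r^n$. Then $\Gamma_{f_r}=\Pi_r\Gamma_f\Pi_r$. For $f\in\cS$ and $g\in\cS_\circ$ put
\[
 I(f,g)=12\sum_{m\ge1}\frac1m\Tr(\Gamma_f\overline\Gamma_g)^m.
\]
This is continuous in $f$, and $I(f,f_{r^2})=I(f_r)$. Schatten norms decrease under multiplication by $\Pi_r$, and they are lower semicontinuous under weak operator convergence. Hence
\begin{equation}\label{eq:monotone}
 I(f_r)\uparrow I(f)\qquad\text{as }r\uparrow1.
\end{equation}
In particular $I$ is lower semicontinuous on $\cS$.

Let $K^c_d(f,g)$ be the reproducing kernel of $\cP_d\subset L^2(\nu_c)$, and let $K^c=\sum_dK^c_d$. The appearance of the Grunsky determinant in such kernels is classical \cite{KY,Neretin}. We need the following form.

\begin{lemma}[Dependence of the kernel on $c$]\label{lem:kernel}
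For $g\in\cS_\circ$, the series $K^c(f,g)$ converges uniformly in $f\in\cS$, and $K^c(f,g)=e^{\tau I(f,g)}K^0(f,g)$. Consequently
\begin{equation}\label{eq:tilt}
 \int|K^0(f,g)|^2\,e^{2\tau\Rea I(f,g)}\,\nu_c(df)=K^0(g,g)\,e^{\tau I(g)}.
\end{equation}
\end{lemma}
\begin{proof}
For arbitrary $q,\alpha$ consider the formal series
\[
 \mathcal K(a,a')=\bigl\langle e^{S^\alpha(a,\cdot)},e^{S^{q-\alpha}(a',\cdot)}\bigr\rangle
 =\sum_i(T_\alpha\xi_i)(a)\,(T_{q-\alpha}\xi^i)(a').
\]
By Lemma~\ref{lem:intertwine} it satisfies $L_n'\mathcal K=L_{-n}\mathcal K$ for $n\ge1$, with the parameters \eqref{eq:ch}. Here $L_n'$ acts on $a'$. By \eqref{eq:cofree}, these equations determine a series $\sum_d\mathcal K_d$ with $\mathcal K_d\in\cP_d\otimes\cP_d$ and $\mathcal K_0=1$.

Evaluate at the coefficients of $f$ and the conjugate coefficients of $g$. For the parameters \eqref{eq:param} and $\alpha=\beta$, the proof of Proposition~\ref{prop:gen} shows that $\mathcal K=K^c$. For $q=\alpha=0$, use the orthonormal variables $\hat x_n=\sqrt{2/n}\,x_n$. Then $e^{S^0}$ is the Gaussian vector $\Psi_f=\exp(-\frac12\hat x^{\mathsf T}\Gamma_f\hat x)$, and
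\[
 \mathcal K=\det(1-\Gamma_f\overline\Gamma_g)^{-1/2}=e^{I(f,g)/24}.
\]
So $e^{I(f,g)/24}$ solves the equations with $(\cl,h)=(1,0)$, while $K^0$ solves them with $(26,1)$. Since $L_n'$ and $\delta_n$ are derivations, $e^{-cI(f,g)/24}K^0$ solves them with $(26-c,1)$. It therefore equals $K^c$ as a formal series.

For convergence, fix $r<1$. At $f_r$, the quadratic part of $S^\alpha$ has operator norm at most $r^2$ and bounded Hilbert--Schmidt norm. Its linear part is bounded in $\ell^2$. These bounds are uniform over the compact class $\cS$. The Gaussian vector $e^{S^\alpha}$ at $f_r$ thus has bounded Bargmann--Fock norm, and the Cauchy--Schwarz inequality gives $|K_d^c|\le Cr^{-2d}$ on $\cS\times\cS$. This proves uniform convergence. The formal identity is an identity of power series in the dilation parameter of $g$, so it holds numerically. Finally, \eqref{eq:tilt} is the reproducing property $\int|K^c(f,g)|^2\nu_c(df)=K^c(g,g)$.
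\end{proof}

\begin{proposition}[Large deviation bounds]\label{prop:ldp}
For closed $\mathcal C\subset\cS$, open $O\subset\C^N$ and $b=(b_1,\dots,b_N)$,
\[
 \limsup_{\tau\to\infty}\frac1\tau\log\nu_c(\mathcal C)\le-\inf_{\mathcal C}I,\qquad
 \liminf_{\tau\to\infty}\frac1\tau\log\nu_c(b\in O)\ge-\inf_{b(f)\in O}I(f).
\]
Moreover $\nu_c\to\nu_\circ$ weakly as $c\to-\infty$.
\end{proposition}
\begin{proof}
\emph{Upper bound.}
Fix $f^*\in\cS$, $r<1$ and $\varepsilon>0$, and take $g=f^*_{r^2}$. Then
\[
 K^0(f^*,g)=K^0(f^*_r,f^*_r)\ge1,\qquad I(f^*,g)=I(f_r^*)\ge I(g).
\]
On a small neighborhood $U$ of $f^*$ we have $|K^0(f,g)|\ge1/2$ and $\Rea I(f,g)\ge I(f_r^*)-\varepsilon$. For $\tau>0$, \eqref{eq:tilt} gives $\nu_c(U)\le Ce^{-\tau(I(f_r^*)-2\varepsilon)}$. Now use \eqref{eq:monotone} and cover $\mathcal C$ by finitely many such neighborhoods.

\emph{Lower bound.}
By \eqref{eq:monotone}, it suffices to prove the lower bound $-I(g)$ for each $g\in\cS_\circ$ with $b(g)\in O$. Put
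\[
 J(f)=I(f)+I(g)-2\Rea I(f,g).
\]
When $I(f)<\infty$, the Hermitian product of $\Psi_f$ and $\Psi_g$ is $e^{I(f,g)/24}$. The Cauchy--Schwarz inequality shows that $J(f)>0$ unless $\Gamma_f=\Gamma_g$. The open set
\[
 U=\{f:b(f)\in O,\ \Rea I(f,g)<I(g)+\varepsilon\}
\]
contains every $f$ with $\Gamma_f=\Gamma_g$. Since $J$ is lower semicontinuous, its infimum off $U$ is positive. By the upper bound and the upper half of Varadhan's lemma, the part of the integral \eqref{eq:tilt} outside $U$ is $o(e^{\tau I(g)})$. The part over $U$ is at most $Ce^{2\tau(I(g)+\varepsilon)}\nu_c(U)$. Hence $\nu_c(U)\ge C^{-1}e^{-\tau(I(g)+2\varepsilon)}$ for large $\tau$.

\emph{The limit.}
By the upper bound, every weak limit point is carried by the maps $z/(1-wz)$, for which $a_n=w^n$. We have $L_{-1}a_n=(n+2)a_{n+1}$ and $L_1a_{n+1}=(n+1)a_n$. Thus \eqref{eq:ibp} and rotation invariance give $\nu_c(a_m\bar a_n)=\mathbf 1_{m=n}/(n+1)$ for every $c$. These are the moments of the uniform law on $\D$.
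\end{proof}

\section{Laplace inversion}

\subsection{Polynomial observables}

Put $\lambda=(13-c)/24$, so that the half-plane $\Rea c<13$ becomes $\Rea\lambda>0$. The two approximation lemmas used below are proved in Appendix~\ref{app:approx}.

\begin{lemma}[Inversion for polynomials]\label{lem:invert}
Let $P\in\cO_N$ have degree at most $d$, where $d\ge1$. There is an entire function $r_P$, linear in $P$, such that
\begin{equation}\label{eq:invert}
 \Lambda_c(P)=\nu_\circ(P)+\int_0^\infty e^{-\lambda E}r_P(E)\,dE,\qquad\Rea\lambda>0.
\end{equation}
For $0<\varepsilon<1$ and $A>0$,
\begin{align}
 |r_P(E)|&\le Cd^6\|P\|_{C^p(Q_N)}\,e^{\varepsilon E},&&E\ge0,\label{eq:real}\\
 |r_P(E)|&\le C_Ad^6\|P\|_{C^p(Q_N)}\exp\Bigl(C_Ad\sqrt{\dist(E,[0,A])}\Bigr),&&E\in\C,\ |E|<2A.\label{eq:cplx}
\end{align}
Here $p,C$ depend only on $N,\varepsilon$, and $C_A$ depends only on $N,\varepsilon,A$.
\end{lemma}
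\begin{proof}
By Proposition~\ref{prop:infinity}, $\Lambda_c(P)$ is a rational function of $\lambda$ that is bounded on $|\lambda|\ge6d$. Its value at infinity is $\nu_\circ(P)$, by \eqref{eq:moments} and Proposition~\ref{prop:ldp}. It has no poles in $\Rea\lambda>0$. Therefore \eqref{eq:invert} holds with
\[
 r_P(E)=\frac1{2\pi i}\oint_{|\lambda|=6d}e^{\lambda E}\Lambda_c(P)\,d\lambda.
\]
Proposition~\ref{prop:infinity} and Lemma~\ref{lem:cheb}(1) give the crude bound
\begin{equation}\label{eq:crude}
 |r_P(E)|\le C^de^{6d|E|}\sup_{Q_N}|P|,\qquad E\in\C.
\end{equation}

To remove the exponential loss, put $z=1/(\lambda+1)$ and $G(z)=\Lambda_c(P)$. Proposition~\ref{prop:half} gives
\[
 |G|\le M:=C\|P\|_{C^p(Q_N)}\qquad\text{on }\Rea\lambda\ge\varepsilon,
\]
and in particular for $0\le z\le1/(14d)$. On the disk $|z|<1/(7d)$, the function $G$ is holomorphic and bounded by $C^dM$. Apply Lemma~\ref{lem:two} in the variable $14dz$. It shows that $|G|\le CM$ on $|z|\le1/(14d^3)$. Cauchy's estimate and the Schwarz lemma give, on this disk,
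\[
 |G'(0)|\le Cd^3M,\qquad|G(z)-G(0)-G'(0)z|\le Cd^6M|z|^2.
\]
The second inequality also holds when $\Rea\lambda\ge\varepsilon$ and $|z|\ge1/(14d^3)$, because $|G|\le M$ there. Since $|z|^2$ is integrable on the line $\Rea\lambda=\varepsilon$, the inversion formula
\[
 r_P(E)=G'(0)e^{-E}+\frac1{2\pi i}\int_{\Rea\lambda=\varepsilon}e^{\lambda E}\bigl(G(z)-G(0)-G'(0)z\bigr)\,d\lambda
\]
proves \eqref{eq:real}. Finally, \eqref{eq:cplx} follows from \eqref{eq:real}, \eqref{eq:crude} and Lemma~\ref{lem:two}, applied in the variable $E/A$.
\end{proof}

\subsection{Smooth observables and the support}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:complex}]
\emph{Construction.}
Let $F$ be as in \eqref{eq:obs}, and let $\varphi=\sum_dP_d$ be the expansion on $Q_N$ given by Lemma~\ref{lem:cheb}(2). The graded degree of $P_d$ is at most $Nd$. Define
\begin{equation}\label{eq:rho}
 \rho_E(F)=e^{-13E/24}\sum_dr_{P_d}(E).
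\end{equation}
The norms $\|P_d\|_{C^p(Q_N)}$ decay faster than any power of $d$. By \eqref{eq:real}, the series converges locally uniformly in $E\ge0$ and satisfies the bound in part (1). Summing \eqref{eq:invert} gives
\begin{equation}\label{eq:sum}
 \sum_d\Lambda_c(P_d)=\nu_\circ(F)+\int_0^\infty e^{cE/24}\rho_E(F)\,dE,\qquad\Rea c<13.
\end{equation}
The series $\sum_dP_d$ converges to $F$ uniformly on $\cS$. So for real $c\le1$ the left side of \eqref{eq:sum} is $\nu_c(F)$, by \eqref{eq:moments}. This proves \eqref{eq:main}. Injectivity of the Laplace transform gives uniqueness. It also shows that $\rho_E(F)$ is linear in $F$ and does not depend on the choice of $N$ and $\varphi$.

The right side of \eqref{eq:sum} is the extension asserted in Theorem~\ref{thm:complex}, and its bound follows from part (1). On polynomials it equals $\Lambda_c$, so it satisfies \eqref{eq:ibp}.

\emph{The support.}
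Suppose that $F$ vanishes near $\{I\le E\}$. Then $\nu_\circ(F)=0$. By lower semicontinuity, there is $E_1>E$ that is smaller than the infimum of $I$ on the support of $F$. Proposition~\ref{prop:ldp} gives $\nu_c(F)=O(e^{-\tau E_1})$ as $\tau=-c/24\to\infty$. By part (1), the integral in \eqref{eq:main} over $[E_1,\infty)$ obeys the same bound. Hence
\[
 G(\tau)=\int_0^{E_1}e^{\tau(E_1-t)}\rho_t(F)\,dt
\]
is bounded on the positive real axis. It is also entire of exponential type, and bounded on $\Rea\tau\le0$. The Phragm\'en--Lindel\"of principle in the two remaining quadrants shows that $G$ is bounded on $\C$. Since $G(\tau)\to0$ as $\tau\to-\infty$, it vanishes identically. Thus $\rho_t(F)=0$ on $[0,E_1]$, which proves part (2).

\emph{The edge of the support.}
Part (2) shows that the left side in part (3) is at least the right side. Conversely, suppose that $\rho_E(\varphi\circ b)=0$ for all $E<E_1$ and all $\varphi\in C_c^\infty(O)$. Since $0\notin O$, we have $\nu_\circ(\varphi\circ b)=0$. Then \eqref{eq:main} gives $\nu_c(\varphi\circ b)=O(e^{-\tau E_1})$. Given $f$ with $b(f)\in O$, choose $\varphi\ge0$ equal to one near $b(f)$. The lower bound in Proposition~\ref{prop:ldp} forces $I(f)\ge E_1$.
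\end{proof}

\subsection{Borel summability}

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
Fix $A>1$. Apply \eqref{eq:cplx} on disks of radius $d^{-2}$ centered in $[0,A]$. Cauchy's estimate gives, for $d\ge1$,
\[
 \sup_{[0,A]}|r_{P_d}^{(n)}|\le C_{A,n}\,d^{6+2n}\|P_d\|_{C^p(Q_N)}.
\]
These bounds are summable in $d$, so \eqref{eq:rho} is smooth on $[0,\infty)$. Watson's lemma applied to \eqref{eq:main} gives \eqref{eq:expansion}.

If $\varphi$ is real analytic, then $\|P_d\|_{C^p(Q_N)}\le Ce^{-\eta d}$ for some $\eta>0$, by Lemma~\ref{lem:cheb}(2). By \eqref{eq:cplx}, the series \eqref{eq:rho} converges uniformly on the set
\[
 \Bigl\{E\in\C:|E|<2A,\ C_AN\sqrt{\dist(E,[0,A])}<\eta/2\Bigr\}.
\]
As $A$ is arbitrary, $E\mapsto\rho_E(F)$ is holomorphic near $[0,\infty)$. By \eqref{eq:expansion}, its Taylor series at zero is the series in Definition~\ref{def:borel}. Equation \eqref{eq:main} now says that $\nu_c(F)$ is the Borel sum for every $c\le1$.
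\end{proof}

\appendix
\section{Two approximation lemmas}\label{app:approx}

Both statements are classical. We record the forms used above.

\begin{lemma}[Growth off an interval]\label{lem:two}
There is an absolute constant $C_0$ with the following property. Let $G$ be holomorphic on $|z|<2$, with $|G|\le Me^n$ there and $|G|\le M$ on $[0,1]$, where $n\ge0$. Then
\[
 |G(z)|\le M\exp\Bigl(C_0n\sqrt{\dist(z,[0,1])}\Bigr),\qquad|z|<2.
\]
\end{lemma}
\begin{proof}
Let $\omega(z)$ be the harmonic measure of the circle $|z|=2$ in the disk slit along $[0,1]$. Subharmonicity gives $\log|G|\le\log M+n\omega$. Beurling's estimate gives $\omega(z)\le C_0\sqrt{\dist(z,[0,1])}$.
\end{proof}

\begin{lemma}[Chebyshev expansions]\label{lem:cheb}
Let $Q=[-R,R]^{2N}\subset\C^N$. In this lemma degrees are ordinary polynomial degrees.
\begin{enumerate}
\item If $P$ has degree at most $d$, where $d\ge1$, then $\|P\|_1\le C^d\sup_Q|P|$.
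\item Every $\varphi\in C^\infty(\C^N)$ has an expansion $\varphi=\sum_{d\ge0}P_d$ on $Q$, where $P_d$ is a polynomial of degree at most $d$. For all $p,m$ there are $p',C$, independent of $\varphi$, such that
\[
 \|P_d\|_{C^p(Q)}\le C(1+d)^{-m}\|\varphi\|_{C^{p'}(Q)}.
\]
If $\varphi$ is real analytic, then $\|P_d\|_{C^p(Q)}$ decays exponentially in $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Substitute $R\cos t_j$ for the $j$th real coordinate. The cosine series of the resulting periodic function is an expansion in products of Chebyshev polynomials.

For a polynomial $P$, this expansion has at most $(d+1)^{2N}$ terms, each with coefficient at most $2^{2N}\sup_Q|P|$. Each Chebyshev product of degree at most $d$ has $\|\cdot\|_1$ at most $C^d$. This proves (1).

For (2), let $P_d$ collect the terms of total degree $d$. The Fourier coefficients of a $C^{p'}$ periodic function are $O(d^{-p'})$, and those of a real analytic one decay exponentially. This bounds $\sup_Q|P_d|$. Markov's inequality $\|P_d\|_{C^p(Q)}\le C(1+d)^{2p}\sup_Q|P_d|$ completes the proof.
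\end{proof}

\end{document}
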